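\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\FI}{\mathrm{FI}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}

\title{Cubes, Forests and Cohomology of Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tosteson's criterion for representation stability of the cohomology of ordered configuration spaces. The proof consists of two inductions with long exact sequences, and uses no spectral sequences, poset homology or Noetherianity. It also bounds the degrees of the generators, and isolates a finite dimensionality condition that the original statement omits.
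\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomology of configuration spaces}

Fix a field $k$. For a space $X$ and a finite set $A$, let $\Conf_A(X)\subset X^A$ be the space of injections $A\to X$, and abbreviate $[n]=\{1,\dots,n\}$ to $n$ in subscripts. Pulling back along the maps that forget points makes $A\mapsto H^i(\Conf_A X)$ an \emph{$\FI$ module} \cite{CEF}, that is, a functor from finite sets and injections to vector spaces. Outside the appendix, (co)homology is singular with coefficients in $k$.

An $\FI$ module $V$ is \emph{generated in degree $\le g$} if, whenever $|T|>g$, the images of the spaces $V_{T-t}$ for $t\in T$ span $V_T$. For $g<0$ this means $V=0$. Such a module is finitely generated exactly when $V_n$ is finite dimensional for all $n\le g$.

Tosteson \cite{Tos} found conditions on the thin diagonals $\Delta X\subset X^n$ under which $H^i(\Conf_\bullet X)$ is finitely generated. We prove his criterion in the following form.

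\begin{thm}[Criterion for finite generation]\label{main}
Let $X$ be a path connected Hausdorff space, and let $c\ge0$ and $N\ge1$ be integers. Assume that $H^j(X^n,X^n-\Delta X)$ vanishes in both of the following ranges:
\begin{enumerate}
\item $n\ge2$ and $j<n$;
\item $n>N$ and $j\le n+c$.
\end{enumerate}
Then the following hold for $0\le i\le c+1$.
\begin{enumerate}
\item[(a)] The $\FI$ module $H^i(\Conf_\bullet X)$ is generated in degree $\le 2Ni$. Hence it is finitely generated if and only if $H^i(\Conf_nX)$ is finite dimensional for $n\le 2Ni$.
\item[(b)] It is finitely generated if $H^j(X^n,X^n-\Delta X)$ is finite dimensional for all $n\ge1$ and $j<n+i$.
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{Tos} assumes (1) and (2) for a connected, locally contractible Hausdorff space with finite dimensional cohomology groups, and asserts finite generation for $i<c$. Such a space is path connected, and the sheaf cohomology used there agrees with singular cohomology \cite{Sella}, so Theorem \ref{main} applies to it.

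One correction is needed. The argument in \cite{Tos} tacitly uses finite dimensionality of the relative groups, as in (b), and Example \ref{star} shows that the assertion is false as literally stated. Part (a) proves it in every case where it is true, since a finitely generated $\FI$ module has finite dimensional values. The issue does not arise for a finite simplicial complex $X$, because then $\Conf_n X$ is the complement of a subcomplex in a finite complex.

In familiar cases the proof gives a bound that is linear in $i$.

\begin{cor}\label{product}
Let $Q$ be a path connected Hausdorff space. Then $X=Q\times\R^2$ satisfies {\rm(1)} and {\rm(2)} for every $c$, with $N=c+2$. Moreover, $H^i(\Conf_\bullet X)$ is generated in degree $\le4i$ for every $i$.
\end{cor}

\begin{exa}[An infinite star]\label{star}
Let $Q$ consist of infinitely many rays glued at their origins, with the path metric. Then $X=Q\times\R^2$ is contractible and locally contractible, and satisfies (1) and (2) for every $c$. But $H^3(\Conf_2X)$ is infinite dimensional.
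\end{exa}

The version of the criterion with sheaf coefficients \cite[\S3]{Tos} is treated by the same argument in Appendix \ref{sheaves}.

\subsection{Cubes and forests}

To measure the cohomology that first appears with $n$ points, we take the total complex of the cube $A\mapsto C^*(\Conf_AX)$, for $A\subset[n]$. We show in Section \ref{cubes} that its $i$th cohomology vanishes for $n>Ni$, by removing the diagonals $x_a=x_b$ one at a time. Each removal contributes a relative term supported on that diagonal. If the equation $x_a=x_b$ follows from those already imposed on the support, then the removal leaves nothing. So only \emph{forests} of equations occur, and the K\"unneth formula handles these.

\subsection{Derivatives of $\FI$ complexes}

The total complex of the $n$-cube is the value at $\emptyset$ of the $n$th derivative of $C^*(\Conf_\bullet X)$. We show in Section \ref{criterion} that undoing one derivative raises the generation degree of cohomology by at most two. This turns the bound $Ni$ into the bound $2Ni$.

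\subsection{Relationship to other work}

The proof in \cite{Tos} builds a functorial spectral sequence from derived tensor products over the partition lattice. It then uses the homology of that lattice, analyzes the $E_1$ page as an $\FI$ module, and applies the Noetherian theorem of \cite{CEFN}. Petersen \cite{Pet17,Pet20} constructs closely related spectral sequences. We need none of these steps. The only results quoted in the proof of Theorem \ref{main} are the theorem of small simplices and the K\"unneth formula.

The overall strategy is that of Miller and Wilson \cite{MW}, who treat manifolds by bounding $\FI$ hyperhomology, and who suggest trying this in Tosteson's setting. Their vanishing theorem uses a resolution by punctured manifolds. Gu\`es \cite{Gues} describes $\FI$ hyperhomology by total cofibers of cubes, and Ho \cite{Ho} obtains vanishing results for Borel--Moore homology in characteristic zero by factorization homology.

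Proposition \ref{descent} is not a new result. Bounds of this kind are due to Gan and Li \cite{GL}, who use the regularity theorem of Church and Ellenberg \cite{CE}, and to Gu\`es \cite[Theorem 2.2]{Gues}. We give a direct proof of the part we need. Induction with the derivative is a standard device in this subject \cite{CE,Gan}.

Proposition \ref{remove} is a version with supports of the deletion--contraction sequence of Eastwood and Huggett \cite{EH}. The reduction to forests is in the spirit of Whitney's broken circuit theorem, which Chandler and Sazdanovic \cite{CS} apply to graph configuration spaces. Our contribution is to run this recursion on the whole cube of forgetful maps, together with the short proof of Proposition \ref{descent}.

\subsection{Questions}

Does Theorem \ref{main} hold for sheaf cohomology with constant coefficients when $X$ is not locally contractible? The counterexample in Appendix \ref{sheaves} uses a nonconstant sheaf.

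\section{Cubes and forests}\label{cubes}

\subsection{Background on cubes}

An \emph{$n$-cube} $C$ is a functor from the poset of subsets of $[n]$ to cochain complexes. It determines the $(n-1)$-cube
\[
A\longmapsto\cone(C_A\to C_{A\cup\{n\}}),\qquad A\subset[n-1].
\]
Repeating this $n$ times gives a single complex $\Tot C$, the \emph{total complex}. Like the mapping cone, $\Tot$ preserves short exact sequences and quasi-isomorphisms.

\begin{lem}[Split cubes]\label{split}
Suppose that there are graded vector spaces $P_B$, for $B\subset[n]$, such that $H^*(C_A)=\bigoplus_{B\subset A}P_B$ and the maps of the cube induce the inclusions of summands. Then $H^*(\Tot C)\cong P_{[n]}$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. For $n>0$ and $A\subset[n-1]$, the map $C_A\to C_{A\cup\{n\}}$ is injective on cohomology, so the cohomology of its cone is naturally the cokernel $\bigoplus_{B\subset A}P_{B\cup\{n\}}$. The cones therefore form an $(n-1)$-cube of the same kind, and we conclude by induction.
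\end{proof}

\subsection{Removing diagonals}

Let $X$ be path connected and Hausdorff, and fix $n$. An \emph{edge} is a two element subset of $[n]$, and a \emph{graph} is a set of edges. Every graph has vertex set $[n]$, so isolated vertices count as components. We write $E+e$ for $E\cup\{e\}$.

\begin{defn}[The cube of a pair of graphs]
Let $E$ and $F$ be graphs. Call $A\subset[n]$ \emph{admissible} for $E$ if it contains both endpoints of every edge of $E$. For such $A$, put
\begin{align*}
Y_A(F)&=\{x\in X^A : x_a\ne x_b\text{ whenever }\{a,b\}\in F\text{ and }a,b\in A\},\\
Z_A(E)&=\{x\in X^A : x_a=x_b\text{ whenever }\{a,b\}\in E\},\\
C_A(E,F)&=C^*\big(Y_A(F),\,Y_A(F)-Z_A(E)\big).
\end{align*}
For all other $A$, put $C_A(E,F)=0$. If $A\subset A'$ and $A$ is admissible, then so is $A'$, and the projection $X^{A'}\to X^A$ restricts to a map of the corresponding pairs. So $C(E,F)$ is an $n$-cube. We write $K(E,F)=\Tot C(E,F)$.
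\end{defn}

Since $X$ is Hausdorff, $Y_A(F)$ is open and $Z_A(E)$ is closed. If $E=\emptyset$ and $F$ is the complete graph, then $C_A(E,F)=C^*(\Conf_AX)$.

\begin{prop}[Removing one diagonal]\label{remove}
Let $e$ be an edge.
\begin{enumerate}
\item[(i)] If the endpoints of $e$ lie in the same component of $E$, then $C(E,F+e)=0$.
\item[(ii)] In all cases there are exact sequences
\[
H^j(K(E,F))\to H^j(K(E,F+e))\to H^{j+1}(K(E+e,F)),
\]
and likewise with $C_{[n]}$ in place of $K$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), every admissible $A$ contains $e$, and $Y_A(F+e)$ is disjoint from $Z_A(E)$. So the relative cochain complex is zero.

For (ii), inclusions of pairs induce maps of cubes
\[
C(E+e,F)\xrightarrow{\ \alpha\ }C(E,F)\xrightarrow{\ \beta\ }C(E,F+e).
\]
It suffices to show that, for each $A$, the map $\beta$ is onto and $\alpha$ is a quasi-isomorphism to $\ker\beta$. If $A$ is not admissible for $E$, all three terms vanish. If $A$ is admissible for $E$ but does not contain $e$, the first term vanishes and $\beta$ is the identity. Otherwise, consider the open subsets $U=Y_A(F+e)$ and $U'=Y-Z_A(E)$ of $Y=Y_A(F)$. The sequence becomes
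\[
C^*(Y,U\cup U')\to C^*(Y,U')\to C^*(U,U\cap U').
\]
The second map is onto, and its kernel consists of the cochains that vanish on $C_*(U)+C_*(U')$. By the theorem of small simplices \cite[Proposition 2.21]{Hat}, the inclusion $C_*(U)+C_*(U')\subset C_*(U\cup U')$ is a quasi-isomorphism. This proves the claim about $\alpha$.
\end{proof}

When $F$ is empty we can compute. Define graded vector spaces $L(m)$ by
\[
L(1)_j=\widetilde H_j(X),\qquad L(m)_j=H_{j+m-1}(X^m,X^m-\Delta X)\quad\text{for }m\ge2.
\]

\begin{prop}[Forests]\label{forest}
Let $E$ be a forest whose components have $m_1,\dots,m_r$ vertices. Then $H^{i+|E|}(K(E,\emptyset))$ is dual to the degree $i$ part of $L(m_1)\otimes\dots\otimes L(m_r)$.
\end{prop}

\begin{proof}
Let $S$ be the set of non-isolated vertices, so that $A$ is admissible exactly when $A\supset S$. For such $A$, the pair $(X^A,X^A-Z_A(E))$ is the product of $X^{A-S}$ and the pairs $(X^{m_t},X^{m_t}-\Delta X)$ with $m_t\ge2$. The K\"unneth formula says that homology over a field takes products of pairs with open subspaces to tensor products \cite[\S5.3]{Spa}. It gives
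\begin{equation}\label{kunneth}
H_*(X^A,X^A-Z_A(E))=M\otimes H_*(X)^{\otimes(A-S)},\qquad M=\bigotimes_{m_t\ge2}H_*(X^{m_t},X^{m_t}-\Delta X).
\end{equation}
We have $H_*(X)=k\oplus\widetilde H_*(X)$, and forgetting a coordinate projects its factor onto $k$. After dualizing, Lemma \ref{split} applies, where $P_B$ is the graded dual of $M\otimes\widetilde H_*(X)^{\otimes(B-S)}$ if $B\supset S$, and is zero otherwise. This identifies $H^*(K(E,\emptyset))$ with the dual of $\bigotimes_tL(m_t)$, shifted in degree by $\sum_t(m_t-1)=|E|$.
\end{proof}

\begin{prop}[Vanishing]\label{vanishing}
Let $i\ge0$ and $N\ge1$ be integers such that
\begin{equation}\tag{$*$}\label{slope}
L(m)_j=0\qquad\text{whenever $j\le i$ and $m>Nj$.}
\end{equation}
If $n>Ni$, then $H^{i+|E|}(K(E,F))=0$ for every forest $E$ and every graph $F$. In particular, the total complex of the $n$-cube $A\mapsto C^*(\Conf_AX)$ has no cohomology in degree $i$.
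\end{prop}

\begin{proof}
We induct on $|F|$, for all forests $E$ at once.

Let $F=\emptyset$. If the group is nonzero, Proposition \ref{forest} gives integers $j_t$ with sum $i$ such that every $L(m_t)_{j_t}$ is nonzero. By \eqref{slope} each $j_t$ is positive. So each $j_t$ is at most $i$, and \eqref{slope} gives $m_t\le Nj_t$. Summing over $t$ yields $n\le Ni$, a contradiction.

Now we pass from $F$ to $F+e$. If the endpoints of $e$ lie in one component of $E$, then $K(E,F+e)=0$. Otherwise $E+e$ is a forest with $|E|+1$ edges, so by induction both outer terms vanish in the exact sequence
\[
H^{i+|E|}(K(E,F))\to H^{i+|E|}(K(E,F+e))\to H^{i+|E|+1}(K(E+e,F)).\qedhere
\]
\end{proof}

\section{The criterion for representation stability}\label{criterion}

Let $C$ be a cochain complex of $\FI$ modules. Its \emph{derivative} is the complex of $\FI$ modules given by
\[
(DC)_T=\cone(C_T\to C_{T\sqcup *}).
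\]
By construction, $(D^nC)_\emptyset$ is the total complex of the $n$-cube $A\mapsto C_A$. The cone gives an exact sequence, natural in $T$:
\begin{equation}\label{les}
H^i(C)_T\to H^i(C)_{T\sqcup*}\xrightarrow{\ \pi\ }H^i(DC)_T\xrightarrow{\ \delta\ }H^{i+1}(C)_T\to H^{i+1}(C)_{T\sqcup*}.
\end{equation}

\begin{lem}[Undoing one derivative]\label{onestep}
Let $g\ge-2$. If $W=H^i(DC)$ is generated in degree $\le g$, then $V=H^i(C)$ is generated in degree $\le g+2$.
\end{lem}

\begin{proof}
By exactness of \eqref{les}, a class in the image of $\delta$ becomes zero when a point is added. Since $\delta$ is natural, it therefore kills the image of $W_{T-t}\to W_T$ for each $t\in T$. These images span $W_T$ when $|T|>g$. So for $|T|>g$ we have $\delta=0$, and $\pi:V_{T\sqcup*}\to W_T$ is onto.

Every set with more than $g+2$ elements has the form $T\sqcup*$ with $|T|>g+1$. Let $v\in V_{T\sqcup*}$. Then $\pi(v)$ is a sum of images of classes $w_t\in W_{T-t}$. Since $|T-t|>g$, each $w_t$ lifts to a class $v_t\in V_{(T-t)\sqcup*}$. Subtracting the images of the $v_t$ from $v$ leaves an element of $\ker\pi$, which comes from $V_T$. So $v$ is a sum of classes that come from proper subsets of $T\sqcup*$.
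\end{proof}

\begin{prop}[From cubes to generators]\label{descent}
Let $d\ge0$. If $H^i(D^nC)_\emptyset=0$ for all $n>d$, then $H^i(C)$ is generated in degree $\le2d$.
\end{prop}

\begin{proof}
Applying \eqref{les} to $D^nC$ gives exact sequences
\[
H^i(D^nC)_T\to H^i(D^nC)_{T\sqcup*}\to H^i(D^{n+1}C)_T.
\]
By induction on $|T|$, we get $H^i(D^nC)_T=0$ for all $T$ and all $n>d$. So $H^i(D^{d+1}C)$ is zero, and in particular is generated in degree $\le-2$. Now apply Lemma \ref{onestep} a total of $d+1$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Path connectedness and condition (1) say that $L(m)_j=0$ for $j\le0$ and all $m$. Condition (2) says that $L(m)_j=0$ for $j\le c+1$ and $m>N$. Together they imply \eqref{slope} for $i\le c+1$. By Proposition \ref{vanishing}, the complex $C=C^*(\Conf_\bullet X)$ satisfies the hypothesis of Proposition \ref{descent} with $d=Ni$. This proves (a).

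For (b), it is enough to show that $H^{i+|E|}(C_{[n]}(E,F))$ is finite dimensional for every $n$, forest $E$ and graph $F$. Let $F=\emptyset$. By \eqref{kunneth}, this group is dual to the degree $i$ part of a tensor product of copies of $H_*(X)$ and of $L(m)$ with $m\ge2$. These factors vanish in negative degrees, and by hypothesis they are finite dimensional in degrees $\le i$. The general case follows from Proposition \ref{remove} by the induction on $|F|$ used in Proposition \ref{vanishing}.
\end{proof}

It remains to justify the corollary and the example in the introduction.

\begin{proof}[Proof of Corollary \ref{product}]
The pair $(X^m,X^m-\Delta X)$ is the product of the corresponding pairs for $Q$ and $\R^2$, so
\begin{equation}\label{shift}
H_j(X^m,X^m-\Delta X)\cong H_{j-2m+2}(Q^m,Q^m-\Delta Q).
\end{equation}
This vanishes for $j<2m-2$, which gives (1) and (2). It also shows that $L(m)_j\ne0$ forces $j\ge\max(1,m-1)\ge m/2$. So \eqref{slope} holds with $N=2$ for every $i$, and Propositions \ref{vanishing} and \ref{descent} apply.
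\end{proof}

\begin{proof}[Proof of the claim in Example \ref{star}]
Let $o$ be the origin of $Q$, and let $q_a$ be the point at distance $1$ from $o$ on the ray $a$. Let $\Gamma\subset\Conf_2Q$ consist of the pairs at distance $1$ whose connecting segment contains $o$. There is a retraction $\Conf_2Q\to\Gamma$: if the two points lie on one ray, translate them toward $o$ until one of them reaches it, and then in all cases dilate about $o$. The space $\Gamma$ is a graph, with an edge from $(q_a,o)$ to $(o,q_b)$ for each $a\ne b$. So $H_1(\Conf_2Q)$ is infinite dimensional. Since $X$ and $Q$ are contractible, \eqref{shift} gives
\[
H_3(\Conf_2X)\cong H_4(X^2,\Conf_2X)\cong H_2(Q^2,\Conf_2Q)\cong H_1(\Conf_2Q).\qedhere
\]
\end{proof}

\appendix

\section{Coefficients in a sheaf}\label{sheaves}

Let $X$ be Hausdorff, and let $\cF$ be a sheaf of $k$ vector spaces such that $H^0(X,\cF)$ is one dimensional, with basis $s$. Inserting $s$ in the forgotten coordinates makes $A\mapsto H^i(\Conf_AX,\cF^{\boxtimes A})$ an $\FI$ module. The criterion for these modules in \cite[\S3]{Tos} relies on a K\"unneth formula, in the following form.
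\begin{enumerate}
\item[(K)] For all $m_1,\dots,m_r\ge1$, with sum $m$, the external product
\[
\bigotimes_tH^*(X^{m_t},X^{m_t}-\Delta X;\cF^{\boxtimes m_t})\to H^*\Big(X^m,X^m-\prod_t\Delta X;\cF^{\boxtimes m}\Big)
\]
is an isomorphism.
\end{enumerate}

\begin{thm}[Criterion with sheaf coefficients]
If {\rm(K)} holds, then Theorem \ref{main} holds for sheaf cohomology with coefficients in $\cF^{\boxtimes n}$, with no connectivity assumption on $X$.
\end{thm}

\begin{proof}
Let $G_A$ be the Godement resolution of $\cF^{\boxtimes A}$ on $X^A$. It is flabby, and functorial for the maps above. Replace $C^*(\Conf_AX)$ by $\Gamma(\Conf_AX,G_A)$. For admissible $A$, let $C_A(E,F)$ be the complex of sections of $G_A$ over $Y_A(F)$ with support in $Z_A(E)$.

In Proposition \ref{remove}, the maps $\alpha$ and $\beta$ now form a short exact sequence. Indeed, $\ker\beta$ consists of the sections supported in $Z_A(E+e)$, and $\beta$ is onto because a section can be extended by zero from $U$ to $U\cup U'$, and then to $Y$ by flabbiness. In Proposition \ref{forest}, put $L(1)=H^{>0}(X,\cF)$, define $L(m)$ using cohomology, and use (K) in place of \eqref{kunneth}, without dualizing. The rest of the proof is unchanged.
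\end{proof}

In \cite{Tos}, formula (K) is asserted for all sheaves on locally contractible spaces. We state it as a hypothesis because without it both the formula and the criterion can fail.

\begin{exa}[Failure without the K\"unneth formula]
Let $R=k[[t]]$ and $I=[0,\infty)$. Let $\cV$ be the subsheaf of the constant sheaf $R$ on $I$ whose stalk at $y$ is $t^{\lfloor y\rfloor}R$. On $[0,m]$ it is the sum of the constant sheaf $t^mR$ and the acyclic sheaves $k_{[0,j)}$ for $1\le j\le m$. The K\"unneth formula for compact spaces and the Milnor sequence show that $H^*(I^n,\cV^{\boxtimes n})$ is concentrated in degree $1$, where it equals
\[
{\varprojlim_m}^1\,(t^mR)^{\otimes n}=\widehat{R^{\otimes n}}/R^{\otimes n}.
\]
Here the completion is along $t^{\otimes n}$. This group is zero for $n=1$. It is nonzero for $n\ge2$, because $\sum_m(t^m)^{\otimes n}$ has infinite tensor rank.

Let $X=I\times\R^2$, and let $\cF$ be the pullback of $k\oplus\cV$, so that $H^*(X,\cF)=k$. A sheaf pulled back along $B\times\R^q\to B$ has no cohomology below degree $q$ with supports in a locally closed subset of $B\times0$. Taking $q=2n-2$ shows that (1) and (2) hold for every $c$. Taking $q=2$ shows that removing the diagonals from $X^n$, one at a time, is injective on $H^1$. So for every $n\ge2$ the summand $H^1(\Conf_nX,\cV^{\boxtimes n})$ of $H^1(\Conf_nX,\cF^{\boxtimes n})$ is nonzero. Classes that come from fewer points have no component in this summand, so the $\FI$ module is not generated in any finite degree.
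\end{exa}

\end{document}
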